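\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Cr}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{Rm}[Th]{Remark}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Galois invariants of higher $K$-groups of Iwasawa algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle \thispagestyle{empty}

\section*{Introduction}

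Let $p$ be a prime and let $\Lambda$ be an \emph{adic ring} \cite[1.4.1]{FK}: it is complete for its Jacobson radical $J$, and all $\Lambda/J^i$ are finite of $p$-power order. The main example is the Iwasawa algebra $\Zp[[G]]$ of a compact $p$-adic Lie group $G$. Write $W=\widehat{\mathbb{Z}_p^{ur}}$, with Frobenius $\varphi$, and $\tilde\Lambda=W\hot_{\Zp}\Lambda$. Throughout, $K$-groups of such rings are the continuous ones,
\[
K_n(\Lambda)=\varprojlim_i K_n(\Lambda/J^i),\qquad K_n(\tilde\Lambda)=\varprojlim_i K_n(W\otimes\Lambda/J^i)\qquad(n\ge1).
\]

In their work on $\varepsilon$-isomorphisms, Fukaya and Kato \cite[Rem.\ 3.4.6]{FK} expected $1-\varphi$ to be surjective on $K_1(\tilde\Lambda)$ with kernel $K_1(\Lambda)$. Izychev and Venjakob \cite{IV} showed that for the group ring of a finite group this is true only modulo the finite group $SK_1(\Zp[G])$. Their method rests on determinants and on the group logarithm of Oliver and Taylor \cite{O,T,CPT}, so it is tied to group rings and to degree one.

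Here we treat the descent problem for all adic rings and in all degrees. We prove (Theorem \ref{th:main}) that the sequence
\[
0\to B_{n+1}(\Lambda)\to K_n(\Lambda)\to K_n(\tilde\Lambda)\xrightarrow{1-\varphi}K_n(\tilde\Lambda)\to B_n(\Lambda)\to0
\]
is exact, where $B_n(\Lambda)$ is the group of Frobenius coinvariants of the group $TR_n(\Lambda)$ of Hesselholt and Madsen. The quotient $K_n/B_{n+1}$ takes over the role of the determinantal image: it satisfies the analogue of Taylor's fixed point theorem for every finite tamely ramified Galois extension of coefficients (Theorem \ref{th:tame}).

For Iwasawa algebras we compute these groups by means of a group logarithm in higher degrees (Theorem \ref{th:log}). If, for instance, $G$ is a pro-$p$ group and $n\le 2p-4$, then the $p$-part of $K_n(W[[G]])$ is an extension of cyclic homology by group homology,
\[
0\to H_n(G,\Zp)\to K_n(W[[G]])^{(p)}\to HC_{n-1}(W[[G]])\to0 .
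\]
For arbitrary $n$ and $p$ this remains true up to torsion of an exponent independent of $G$.

From this we obtain a complete solution of the rational descent problem, for every compact $p$-adic Lie group, every $p$ and every $n$ (Theorem \ref{th:final}). In contrast to the case of finite groups, \emph{descent fails even rationally}, and the defect is a quotient of Lie algebra homology. For a pro-$p$ group $G$ whose Lie algebra $\g$ is reductive with centre $\mathfrak c$, the result is the exact sequence
\[
0\to H_{n+1}(\g/\mathfrak c,\Qp)_G\to K_n(\Zp[[G]])_\Q\to K_n(W[[G]])_\Q^{\varphi=1}\to0 .
\]
For $G=GL_2(\Zp)$ rational descent holds for all $n\neq2$, whereas on $K_2$ there is a kernel of dimension $p-1$. We do not determine the torsion of the defect for $n>2p-5$, and we do not treat wildly ramified coefficients.

The tools come from topological cyclic homology: the comparison with $K$-theory of \cite{HM}, the analysis of spherical group rings in \cite{BHM}, and the isogeny theorem of \cite{AMMN}. The idea of comparing $K$-theory with cyclic homology, exactly in low degrees and up to bounded torsion in general, is taken from \cite{AMMN}; it has been applied to Nil groups of finite groups in \cite{CMPT}. That a long exact descent sequence exists for finite rings is a consequence of \'etale descent \cite{GH1}; our concern is to identify and compute its boundary maps. In degree one the defect is known from Oliver's formula for $SK_1$ \cite{O}. It was related to the Bogomolov multiplier in \cite{GJJ} and to Lie algebras in \cite{SV}. For higher $K$-groups of modular group algebras of finite groups see \cite[\S1.4]{HN} and \cite{Mo}.

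Section 1 deals with arbitrary adic rings. In Section 2 we construct the logarithm and then compute the defect for Iwasawa algebras. Section 3 concerns Iwasawa algebras over $\Fp$, where we bound the defect integrally in all degrees.

\section{The case of adic rings.}

Spectra are $p$-completed unless otherwise stated. For a ring, or a connective ring spectrum, $A$ let $TR^s(A)=THH(A)^{C_{p^{s-1}}}$, with its restriction and Frobenius maps $R,F:TR^{s+1}(A)\to TR^s(A)$, and let $TR(A)=\operatorname{holim}_RTR^s(A)$. If $A$ is a finite ring, then the groups $THH_n(A)$ are finite, and so are the groups $TR^s_n(A)$ by \eqref{eq:cof} below. Hence for an adic ring
\[
TR_n(\Lambda):=\varprojlim_{i,s}TR_n^s(\Lambda/J^i)
\]
is a profinite $\Zp$-module with a continuous endomorphism $F$. We set
\[
D_n(\Lambda)=\ker(1-F\mid TR_n(\Lambda)),\qquad B_n(\Lambda)=\coker(1-F\mid TR_n(\Lambda)).
\]
As we shall see, the groups $K_n(\Lambda)$ and $K_n(\tilde\Lambda)$ are products of a torsion group without $p$-torsion and a $\Zp$-module. The latter is marked by the superscript $(p)$. Our first aim is the following

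\begin{Th}\label{th:main}
Let $\Lambda$ be an adic ring and $n\ge1$. Then \newline
(i) there is a natural exact sequence
\[
0\to B_{n+1}(\Lambda)\to K_n(\Lambda)^{(p)}\to D_n(\Lambda)\to0;
\]
(ii) $K_n(\tilde\Lambda)^{(p)}\cong\ker(1-F\otimes\varphi\mid TR_n(\Lambda)\hot W)$; \newline
(iii) there is a natural exact sequence
\[
0\to B_{n+1}(\Lambda)\to K_n(\Lambda)\to K_n(\tilde\Lambda)\xrightarrow{1-\varphi}K_n(\tilde\Lambda)\to B_n(\Lambda)\to0 .
\]
\end{Th}

We begin by collecting the known facts that we use.

\begin{Prop}\label{prop:facts}
(i) $TC(A)$ is the fibre of $1-F$ on $TR(A)$, and there are natural cofibre sequences
\begin{equation}\label{eq:cof}
THH(A)_{hC_{p^s}}\to TR^{s+1}(A)\xrightarrow{R}TR^s(A).
\end{equation}
(ii) If $A$ is an algebra over a commutative ring $S$, then $TR^s_n(A)$ is a module over the ring $W_s(S)$ of Witt vectors, compatibly with $R$ and $F$. The long exact sequence of \eqref{eq:cof} and the spectral sequence
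\[
H_a(C_{p^s},THH_b(A))\Rightarrow\pi_{a+b}THH(A)_{hC_{p^s}}
\]
are $W_{s+1}(S)$-linear, the action on $THH_b(A)$ being through $F^s$. \newline
(iii) If $\lambda$ is a perfect field of characteristic $p$ and $A$ is a $W(\lambda)$-algebra which is finitely generated as a module, then $K_n(A;\Zp)\cong TC_n(A)$ for $n\ge0$. \newline
(iv) If $p$ is nilpotent in $A$ and $I\subset A$ is a nilpotent ideal, then each relative group $K_n(A,I)$ is killed by a power of $p$.
\end{Prop}
\begin{proof}
See \cite{HM} for (i)--(iii) and \cite[Thm.\ A]{GH2} for (iv).
\end{proof}

For a perfect field $\lambda$ let $\delta:W(\lambda)\to W_s(W(\lambda))$ be the ring homomorphism with ghost components $1,\varphi,\dots,\varphi^{s-1}$. It satisfies $R\delta=\delta$ and $F\delta=\delta\varphi$. Thus, for a $W(\lambda)$-algebra $A$, the groups $TR^s_n(A)$ are $W(\lambda)$-modules, $R$ is linear and $F$ is $\varphi$-semilinear.

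\begin{Le}\label{le:bc}
Let $\kappa\subseteq\lambda\subseteq\overline{\mathbb F}_p$ be fields, with $\kappa$ finite. Let $A$ be a $W(\kappa)$-algebra of finite order and $A'=A\otimes_{W(\kappa)}W(\lambda)$. Then
\[
TR^s_n(A)\otimes_{W(\kappa)}W(\lambda)\cong TR^s_n(A').
\]
\end{Le}
\begin{proof}
Suppose that $p^iA=0$. The map $W_i(\kappa)\to W_i(\lambda)$ is ind-\'etale, so $THH_*(W_i(\lambda))=THH_*(W_i(\kappa))\otimes_{W(\kappa)}W(\lambda)$ by \cite[Prop.\ 3.2.1]{GH1}. Since
\[
THH(A')\simeq THH(A)\wedge_{THH(W_i(\kappa))}THH(W_i(\lambda)),
\]
flatness gives the case $s=1$. As $\varphi$ is bijective, this remains true after twisting the module structures by $\varphi^s$. The spectral sequence of Proposition \ref{prop:facts} (ii) then gives the analogous statement for the homotopy orbits. Now use \eqref{eq:cof}, the five lemma and induction on $s$.
\end{proof}

For a profinite $\Zp$-module $M$ with Pontryagin dual $M^\vee$ we have
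\[
M\hot W=\Hom_{\Zp}(M^\vee,W[1/p]/W).
\]
So the functor $-\hot W$ is exact and commutes with inverse limits. The next lemma is a form of Lang's theorem. It is important that $M$ is not required to have $F$-stable open submodules.

\begin{Le}\label{le:lang}
For every continuous endomorphism $F$ of a profinite $\Zp$-module $M$, the map $1-F\otimes\varphi$ is surjective on $M\hot W$.
\end{Le}
\begin{proof}
The module $M\hot W$ is $p$-adically complete, with reduction $(M/pM)\hot W$. We may therefore assume $pM=0$. Up to the bijection $\varphi$, our map is then the endomorphism
\[
x\mapsto\varphi^{-1}\circ x-x\circ F^\vee
\]
of $\Hom_{\Fp}(M^\vee,\overline{\mathbb F}_p)$. Let a variable $t$ act on $M^\vee$ by $F^\vee$ and on $\overline{\mathbb F}_p$ by $\varphi^{-1}$. By the standard free resolution of $M^\vee$, the cokernel is $\mathrm{Ext}^1_{\Fp[t]}(M^\vee,\overline{\mathbb F}_p)$. Every non-zero additive polynomial is surjective on $\overline{\mathbb F}_p$. Hence $\overline{\mathbb F}_p$ is a divisible, and so an injective, $\Fp[t]$-module.
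\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\lambda$ be $\Fp$ or $\overline{\mathbb F}_p$, and put $A=W(\lambda)\otimes\Lambda/J^i$ and $I=JA$. The ring $A/I$ is a product of matrix algebras over subfields of $\overline{\mathbb F}_p$. By Quillen's computation \cite{Q}, $K_n(A/I)$ is a torsion group without $p$-torsion. Proposition \ref{prop:facts} (iv) and (iii) now give
\[
K_n(A)=K_n(A/I)\times K_n(A,I),\qquad K_n(A,I)=K_n(A;\Zp)=TC_n(A).
\]
The first factor does not depend on $i$. Again by \cite{Q}, $1-\varphi$ is surjective on $K_n(\overline{\mathbb F}_p\otimes\Lambda/J)$ with kernel $K_n(\Lambda/J)$. It remains to deal with the $p$-parts.

Put $M_{n,i}=TR_n(\Lambda/J^i)$. By Lemma \ref{le:bc}, $TR_n(A)=M_{n,i}\hot W(\lambda)$; there is no $\varprojlim^1$-term, because the modules $TR^s_n(A)$ have finite length. The Frobenius of $TR_n(A)$ is $F\otimes\varphi$, and the automorphism $\varphi$ of $A$ acts by $1\otimes\varphi$. Thus $TC_n(A)$ is an extension of the kernel of $1-F\otimes\varphi$ on $M_{n,i}\hot W(\lambda)$ by its cokernel on $M_{n+1,i}\hot W(\lambda)$.

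For $\lambda=\Fp$ these are compact groups, and (i) follows on passing to the limit over $i$. For $\lambda=\overline{\mathbb F}_p$ the cokernel vanishes by Lemma \ref{le:lang}, and we get (ii).

Finally let $M=TR_n(\Lambda)$. Lemma \ref{le:lang}, applied to the identity of $M$, shows that
\[
0\to M\to M\hot W\xrightarrow{1-\varphi}M\hot W\to0
\]
is exact. The endomorphism $1-F\otimes\varphi$ of this sequence is $1-F$ on the first term and is surjective on the other two. The snake lemma and (ii) yield the exact sequence
\[
0\to D_n(\Lambda)\to K_n(\tilde\Lambda)^{(p)}\xrightarrow{1-\varphi}K_n(\tilde\Lambda)^{(p)}\to B_n(\Lambda)\to0 .
\]
Splicing it with (i) gives (iii).
\end{proof}

\begin{Rm}
For $n=0$ and $\Lambda$ finite, the same argument identifies $B_1(\Lambda)$ with the kernel of $K_0(\Lambda)\otimes\Zp\to K_0(\tilde\Lambda)\otimes\Zp$, which is zero. So $B_1(\Lambda)=0$ for all adic rings, in agreement with \cite[Prop.\ 3.4.5]{FK}.
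\end{Rm}

We turn to finite extensions of the coefficients.

\begin{Th}\label{th:tame}
Let $L/K$ be a tamely ramified Galois extension of finite extensions of $\Qp$, with group $\Delta$. Let $\Lambda$ be an adic $\mathcal O_K$-algebra and $\Lambda_L=\mathcal O_L\otimes_{\mathcal O_K}\Lambda$. Then for all $n\ge1$
\[
TR_n(\Lambda)\cong TR_n(\Lambda_L)^\Delta\quad\text{and}\quad D_n(\Lambda)\cong D_n(\Lambda_L)^\Delta .
\]
The maps $K_n(\Lambda)\to K_n(\Lambda_L)^\Delta$ and $B_{n+1}(\Lambda)\to B_{n+1}(\Lambda_L)^\Delta$ have the same kernel and the same cokernel.
\end{Th}
\begin{proof}
The second isomorphism follows from the first. The last assertion then follows from Theorem \ref{th:main} (i) and the snake lemma, because the prime-to-$p$ parts satisfy descent by \cite{Q}.

For the first isomorphism we may assume that $\Lambda$ is finite and that $L/K$ is either unramified or totally ramified. In the unramified case Lemma \ref{le:bc} applies. Otherwise $\mathcal O_L=\mathcal O_K[z]/(z^e-\pi)$, where $\pi$ is a uniformizer, $p\nmid e$, and $\Delta=\mu_e$ acts by scaling $z$. The Hochschild homology $HH_m(\mathcal O_L/\mathcal O_K)$ vanishes for even $m>0$. For odd $m$ it is
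\[
\Omega^1_{\mathcal O_L/\mathcal O_K}=\bigoplus_{j=1}^{e-1}(\mathcal O_K/\pi)\,z^{j-1}dz,
\]
equivariantly, since the relation $z^e-\pi$ is invariant. This module has no invariants, so $HH(\mathcal O_L/\mathcal O_K)^{h\Delta}\simeq\mathcal O_K$.

For the moment we do not complete spectra. As $e$ is invertible, $(-)^{h\Delta}$ is a direct summand of the identity and commutes with colimits. The cofibre of $THH(\mathcal O_K)\to THH(\mathcal O_L)^{h\Delta}$ is a connective $THH(\mathcal O_K)$-module. We have just seen that its base change to $\mathcal O_K$ is zero, so it has no lowest homotopy group and vanishes. Base change to $THH(\Lambda)$ gives $THH(\Lambda)\simeq THH(\Lambda_L)^{h\Delta}$. By \eqref{eq:cof} the same holds for all $TR^s$.
\end{proof}

\section{The case of Iwasawa algebras over rings of integers.}

Let $G$ be a compact $p$-adic Lie group, possibly finite, with Lie algebra $\g$. The letter $P$ stands for a finite quotient of $G$, and $Z(g)$ for the centralizer of an element $g$. Homology of groups and spaces has coefficients in $\Zp$. For profinite groups it is the inverse limit over the finite quotients.

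Let $LP$ be the free loop space of $BP$, with its action of the circle $\T$. Then
\begin{equation}\label{eq:loops}
LP\simeq\coprod_{[g]}BZ(g),\qquad LP_{h\T}\simeq\coprod_{[g]}B\hat Z(g),
\end{equation}
where $[g]$ runs through the conjugacy classes of $P$ and $\hat Z(g)$ is the compact Lie group $(Z(g)\times\mathbb R)/\langle(g,-1)\rangle$. The continuous Hochschild and cyclic homology groups of $\Zp[[G]]$ are
\[
HH_n=\varprojlim_PH_n(LP),\qquad HC_n=\varprojlim_PH_n(LP_{h\T})
\]
(see \cite[\S7.3]{Lo}). They are related by the Gysin sequence
\begin{equation}\label{eq:gysin}
HC_{n-1}\xrightarrow{\ \tau\ }HH_n\to HC_n,
\end{equation}
in which $\tau$ is the circle transfer.

Running through a loop $p$ times defines an endomorphism $\psi$ of $HH_n$. In terms of \eqref{eq:loops} it is induced by the inclusions $Z(g)\subseteq Z(g^p)$. Therefore $\epsilon=\lim_k\psi^{k!}$ exists and is the idempotent which replaces $g$ by its $p$-regular part. The map $\psi$ is topologically nilpotent on $\ker\epsilon$. The image of $\epsilon$ is the finitely generated $\Zp$-module
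\[
H_n^r=\bigoplus_{[s]}H_n(Z(s)),
\]
where $[s]$ runs through the finitely many conjugacy classes of elements of $G$ of order prime to $p$. We put
\[
\omega=\epsilon\circ\tau:HC_{n-1}\to H^r_n .
\]
If $G$ is a pro-$p$ group, then $H^r_n=H_n(G)$ with trivial action of $\psi$, and we write $\cH_n(G)=\coker\omega$.

\subsection{The logarithm.}

Let $S=W(\lambda)$, where $\lambda$ is a finite field or $\overline{\mathbb F}_p$. Put $HC_n(S[[G]])=HC_n\hot S$. We write $D_n(S[[G]])$ and $B_n(S[[G]])$ for the kernel and the cokernel of $1-F\otimes\varphi$ on $TR_n(\Zp[[G]])\hot S$. For finite $\lambda$ this agrees with the notation of Section 1, by Lemma \ref{le:bc}. For $S=W$ we have $D_n(W[[G]])=K_n(W[[G]])^{(p)}$.

For groups in degree $n$, the notation $X\approx Y$ means that $X$ and $Y$ are joined by a chain of natural homomorphisms with two properties. Their kernels and cokernels are killed by a power of $p$ which depends only on $n$ and $p$, and \emph{they are isomorphisms if $n\le2p-4$}.

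\begin{Th}\label{th:log}
Let $n\ge1$, and define
\[
\partial:HC_{n-1}(S[[G]])\oplus(H^r_n\otimes S)\to H^r_n\otimes S,\quad(\xi,h)\mapsto\omega(\xi)-(1-\psi\otimes\varphi)h .
\]
Then $D_n(S[[G]])\approx\ker\partial$ and $B_n(S[[G]])\approx\coker\partial$.
\end{Th}

For the proof consider the profinite module
\[
\cM_n=\prod_{i\ge0}X_i,\qquad X_i=\varprojlim_PH_n(LP_{hC_{p^i}}),
\]
so that $X_0=HH_n$. Let $\tr:X_{i+1}\to X_i$ be the transfer, and set
\begin{equation}\label{eq:F}
F(x_0,x_1,x_2,\dots)=(\psi x_0+\tr x_1,\ \tr x_2,\ \tr x_3,\dots).
\end{equation}

\begin{Prop}\label{prop:TR}
$TR_n(\Zp[[G]])\approx\cM_n$, as profinite modules with an action of $F$.
\end{Prop}
\begin{proof}
By compactness it suffices to construct the chain for finite groups $P$, naturally and with bounds independent of $P$. The continuity of $THH$ \cite[\S6]{HM} and \eqref{eq:cof} give $TR_n(\Zp[P])=\pi_nTR(\mathbb Z[P])$.

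Let $\mathbb S$ be the sphere spectrum. By \cite[\S5]{BHM} (see also \cite[\S4.4]{Ma}), the Segal--tom Dieck splitting gives
\[
TR^s(\mathbb S[P])\simeq\bigvee_{0\le i<s}\Sigma^\infty(LP_{hC_{p^i}})_+ ,
\]
where $R$ omits the last summand and $F$ is given by \eqref{eq:F}. The unit $\mathbb S\to\mathbb Z$ and the Hurewicz map therefore induce continuous $F$-equivariant maps
\[
TR_n(\Zp[P])\xleftarrow{\ a\ }\pi_nTR(\mathbb S[P])\xrightarrow{\ b\ }\cM_n .
\]
At $p$, the homotopy groups of $\mathbb S$ vanish in degrees $0<m<2p-3$, and those of $THH(\mathbb Z)$ in degrees $0<m<2p-1$. So the fibres of $\mathbb S\to THH(\mathbb Z)$ and of $\mathbb S\to\mathbb Z$ have no homotopy below degree $2p-3$. Since $THH(\mathbb Z[P])=THH(\mathbb Z)\wedge LP_+$, it follows from \eqref{eq:cof} that $a$ is bijective for $n\le2p-4$, and the same is clear for $b$.

In any degree, the kernel and cokernel of $b$ are killed by $\prod_{m=1}^n|\pi_m\mathbb S|$. For $a$ we use \cite[Thm.\ C]{AMMN}, together with the fact that the homotopy groups for the cyclotomic $t$-structure are those of $TR$ \cite{AN}. This gives the following. Suppose that a map of connective ring spectra is bijective on $\pi_0$, and that its kernel and cokernel on each $\pi_m$ have finite exponent. Then its kernel and cokernel on each $\pi_nTR$ have finite exponent. Apply this to $\mathbb S[\Gamma]\to\mathbb Z[\Gamma]$, where $\Gamma$ is the restricted direct product of one finite group from each isomorphism class. Every $P$ is a retract of $\Gamma$, so the exponents for $\Gamma$ work for all $P$.
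\end{proof}

\begin{proof}[Proof of Theorem \ref{th:log}]
By the proposition we have to find the kernel and the cokernel of $1-F\otimes\varphi$ on $\cM_n\hot S$. The circle bundles $LP_{hC_{p^i}}\to LP_{h\T}$ give Gysin sequences
\[
HC_{n+1}\to HC_{n-1}\to X_i\to HC_n .
\]
The transfer $X_{i+1}\to X_i$ extends to a map of these sequences which is the identity on $HC_{n-1}$ and multiplication by $p$ on the two outer terms. All terms are compact. Hence $\varprojlim_{\tr}X_i=HC_{n-1}$, the projection to $X_0$ is $\tau$, and $\varprojlim^1X_i=0$.

For $x\in\cM_n\hot S$ put $\xi_i=\varphi^ix_i$. The components of $(1-F\otimes\varphi)x$ are
\[
(1-\psi\otimes\varphi)x_0-\tr\xi_1\qquad\text{and}\qquad\varphi^{-i}(\xi_i-\tr\xi_{i+1})\quad(i\ge1).
\]
The components with $i\ge1$ can be prescribed arbitrarily, and they vanish exactly when $\xi=(\xi_i)$ lies in $HC_{n-1}\hot S$. So $1-F\otimes\varphi$ has the same kernel and cokernel as the map
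\[
(HC_{n-1}\oplus HH_n)\hot S\to HH_n\hot S,\qquad(\xi,x_0)\mapsto\tau\xi-(1-\psi\otimes\varphi)x_0 .
\]
Finally $HH_n=H^r_n\oplus\ker\epsilon$, and $1-\psi\otimes\varphi$ is bijective on $(\ker\epsilon)\hot S$. Cancelling this summand leaves $\partial$.
\end{proof}

\begin{Cr}\label{cr:prop}
Let $G$ be a pro-$p$ group and $1\le n\le2p-4$. Then there is a natural exact sequence
\[
0\to H_n(G)\to K_n(W[[G]])^{(p)}\to HC_{n-1}(W[[G]])\to0,
\]
and $B_n(S[[G]])\cong\cH_n(G)\otimes S/(1-\varphi)S$.
\end{Cr}
\begin{proof}
Project $\ker\partial$ to its first factor, and use that $1-\varphi$ is surjective on $H_n(G)\otimes W$ with kernel $H_n(G)$. The formula for $\coker\partial$ is immediate.
\end{proof}

\begin{Rm}
Let $G$ be a finite $p$-group. For $n=1$ the sequence of the corollary has the same terms as the one obtained from the group logarithm in \cite[\S2.2]{IV}. By \eqref{eq:loops} and \eqref{eq:gysin}, the dual of $\cH_n(G)$ consists of those classes in $H^n(G,\Qp/\Zp)$ whose restriction to $BZ(g)$ extends to $B\hat Z(g)$ for every $g$. For $n=2$ one finds $\cH_2(G)=H_2(G)/H_2^{ab}(G)$. This is Oliver's expression for $SK_1(\Zp[G])$ \cite[Thm.\ 8.7]{O}, and it is dual to the Bogomolov multiplier.
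\end{Rm}

\subsection{The defect in terms of the Lie algebra.}

Let $\mathfrak h$ be a finite-dimensional Lie algebra over $\Qp$, and denote by $\z(x)$ the centralizer of $x\in\mathfrak h$. We define $\cH_n(\mathfrak h)$ as the quotient of $H_n(\mathfrak h)=H_n(\mathfrak h,\Qp)$ by the span of the classes of all cycles of the form
\[
x\wedge y,\qquad x\in\mathfrak h,\quad y\in\textstyle\bigwedge^{n-1}\z(x).
\]
For fixed $x$ such chains make up the kernel of $\bigwedge^*\z(x)\to\bigwedge^*(\z(x)/\Qp x)$. So the subspace we divide by is the sum over $x$ of the images of
\begin{equation}\label{eq:Tx}
\ker\big(H_n(\z(x))\to H_n(\z(x)/\Qp x)\big).
\end{equation}
For $g\in G$ let $\g^g$ be the Lie algebra of $Z(g)$. We set
\[
V_n(G)=\Big(\bigoplus_{[s]}\cH_n(\g^s)_{Z(s)}\Big)_\psi .
\]
Here $[s]$ again runs through the $p$-regular classes, subscripts denote coinvariants, and $\psi$ acts through the equalities $Z(s)=Z(s^p)$. For a pro-$p$ group this is just $\cH_n(\g)_G$.

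\begin{Th}\label{th:lie}
For every $G$, every $p$ and every $n\ge1$ we have
\[
B_n(\Zp[[G]])_\Q\cong V_n(G).
\]
\end{Th}

Centralizers in the quotients $P$ may be much larger than the images of centralizers in $G$. The following lemma shows that only the latter matter. For $g\in G$ let $Z_P(g)$ and $\hat Z_P(g)$ be the groups attached to the image of $g$ in $P$, and put
\[
A_n(g)=\varprojlim_PH_n(B\hat Z_P(g)).
\]
Note that $\varprojlim_PZ_P(g)=Z(g)$. Let $C(g)$ be the closed subgroup generated by $g$.

\begin{Le}\label{le:stalks}
(i) The images of the modules $A_n(g)$, $g\in G$, generate a dense submodule of $HC_n$. \newline
(ii) The maps $H_n(Z(g))\to A_n(g)$ and $H_n(Z(g))\to H_n(Z(g)/C(g))$ have the same kernel after tensoring with $\Q$.
\end{Le}
\begin{proof}
(i) Let $\chi$ be a continuous character of $HC_n$ which kills every $A_n(g)$. It is induced by a character at some finite level, and we consider its pullbacks to the finer levels. For each $g$ there is an open normal subgroup $N_g$ such that the pullback to $G/N_g$ kills the summand of \eqref{eq:loops} belonging to $g$. For every $N\subseteq N_g$, the pullback to $G/N$ then kills the summands belonging to all elements of $gN_g$. Finitely many of the cosets $gN_g$ cover $G$. Hence the pullback vanishes at some level, and $\chi=0$.

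(ii) The second map factors through the first, by means of the central extensions
\[
1\to\mathbb R/m_P\mathbb Z\to\hat Z_P(g)\to Z_P(g)/\langle g\rangle\to1,
\]
where $m_P$ is the order of $g$ in $P$. If $g$ has finite order, then the second map is a rational isomorphism, and both kernels are torsion. Otherwise $m_P$ becomes divisible by arbitrarily high powers of $p$. The transition maps between the circles have degrees $m_{P'}/m_P$, so the homology of their classifying spaces dies in the limit in all positive degrees. The inverse limit of the Serre spectral sequences thus gives $A_n(g)\cong H_n(Z(g)/C(g))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lie}]
We use Lazard's theorem \cite[V.2.4.10]{La}. For a compact $p$-adic Lie group $H$ with Lie algebra $\mathfrak h$, it gives a natural isomorphism $H_n(H)_\Q\cong H_n(\mathfrak h)_H$, where $H$ acts through a finite quotient. In particular
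\[
(H^r_n)_\Q=\bigoplus_{[s]}H_n(\g^s)_{Z(s)} .
\]
By Theorem \ref{th:log}, $B_n(\Zp[[G]])_\Q$ is the quotient of this space by the images of $\omega$ and $1-\psi$. It remains to identify the image of $\omega$.

Since $H^r_n$ is finitely generated, all its submodules are closed. By Lemma \ref{le:stalks} (i), the image of $\omega$ is therefore the sum of the modules $\omega(A_{n-1}(g))$. Write $g=su$, with $s$ the $p$-regular part and $u$ the pro-$p$ part, and put $x=\log u\in\g^s$. Then $C(g)$ has Lie algebra $\Qp x$. By the Gysin sequence for the component of $g$, the image of $A_{n-1}(g)$ under the circle transfer is the kernel of $H_n(Z(g))\to A_n(g)$. By Lemma \ref{le:stalks} (ii) and Lazard's theorem, $\omega(A_{n-1}(g))_\Q$ is thus the image of
\[
\ker\big(H_n(\g^g)\to H_n(\g^g/\Qp x)\big)
\]
in $H_n(\g^s)_{Z(s)}$. Here we have used that coinvariants under finite groups are exact in characteristic zero.

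Now $\g^g$ is contained in the centralizer of $x$ in $\g^s$. So this image lies in the image of \eqref{eq:Tx}, formed for $\mathfrak h=\g^s$. Conversely, let $x\in\g^s$ be given and take $g=s\exp(p^kx)$ with $k$ large. Then $\g^g$ equals the centralizer of $x$ in $\g^s$, so the whole image of \eqref{eq:Tx} occurs. Hence $(\coker\omega)_\Q=\bigoplus_{[s]}\cH_n(\g^s)_{Z(s)}$, as required.
\end{proof}

\begin{Prop}\label{prop:red}
If $\mathfrak h$ is reductive with centre $\mathfrak c$, then $\cH_n(\mathfrak h)\cong H_n(\mathfrak h/\mathfrak c)$.
\end{Prop}
\begin{proof}
We have $H_*(\mathfrak h)=H_*(\mathfrak h/\mathfrak c)\otimes\bigwedge^*\mathfrak c$. So the kernel of $H_n(\mathfrak h)\to H_n(\mathfrak h/\mathfrak c)$ is spanned by cycles $x\wedge y$ with $x\in\mathfrak c$.

Conversely, the cohomology of $\mathfrak h/\mathfrak c$ is the algebra of invariant alternating forms $\eta$ on it. We have to show that, for every $x\in\mathfrak h$, the contraction $\iota_x\eta$ vanishes on $\z(x)$. Since $\iota_x$ is an antiderivation, it suffices to check this on generators. Let $\theta$ be the tautological $\mathfrak h$-valued $1$-form and $\Omega=[\theta,\theta]$. By the transgression theorem \cite[Ch.\ 10]{Me}, generators are given by the forms
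\[
\eta=Q(\theta,\Omega,\dots,\Omega),
\]
where $Q$ is an invariant symmetric multilinear form in at least two variables. On $\z(x)$ we have $[\theta,x]=0$. Hence $\iota_x\Omega=0$ and $\iota_x\eta=Q(x,\Omega,\dots,\Omega)$ there. Now apply the invariance of $Q$ under $[\theta,-]$ to the arguments $(x,\theta,\Omega,\dots,\Omega)$. We have $[\theta,x]=0$, and $[\theta,\Omega]=0$ by the Jacobi identity. The only remaining term is $Q(x,\Omega,\dots,\Omega)$, which must therefore vanish.
\end{proof}

We can now assemble the descent results for Iwasawa algebras.

\begin{Th}\label{th:final}
Let $G$ be a compact $p$-adic Lie group and $n\ge1$.
\begin{enumerate}
\item The map $K_n(\Zp[[G]])\to K_n(W[[G]])^{\varphi=1}$ is surjective, and the sequence
\begin{multline*}
0\to V_{n+1}(G)\to K_n(\Zp[[G]])_\Q\to K_n(W[[G]])_\Q\\ \xrightarrow{1-\varphi}K_n(W[[G]])_\Q\to V_n(G)\to0
\end{multline*}
is exact.
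\item If $G$ is a pro-$p$ group and $\g$ is reductive with centre $\mathfrak c$, then $V_n(G)\cong H_n(\g/\mathfrak c)_G$.
\item If $G$ is a pro-$p$ group and $n\le2p-5$, then the sequence
\[
0\to\cH_{n+1}(G)\to K_n(\Zp[[G]])\to K_n(W[[G]])^{\varphi=1}\to0
\]
is exact.
\item Under the assumptions of (3), let $K/\Qp$ be finite and unramified. Let $L/K$ be a finite tamely ramified Galois extension with group $\Delta$ and residue degree $f$. Then $K_n(\mathcal O_K[[G]])\to K_n(\mathcal O_L[[G]])^\Delta$ has kernel $\cH_{n+1}(G)[f]$ and cokernel $\cH_{n+1}(G)/f$.
\end{enumerate}
\end{Th}
\begin{proof}
Parts (1)--(3) follow from Theorem \ref{th:main} together with Theorem \ref{th:lie}, Proposition \ref{prop:red} and Corollary \ref{cr:prop}.

For (4) let $S$ be the ring of integers of the inertia field of $L/K$. The inertia group has order prime to $p$, so Theorem \ref{th:tame} gives $B_{n+1}(\mathcal O_L[[G]])^\Delta=B_{n+1}(S[[G]])^\Delta$. The traces identify $\mathcal O_K/(1-\varphi)\mathcal O_K$ and $S/(1-\varphi)S$ with $\Zp$, on which $\Delta$ acts trivially. The inclusion $\mathcal O_K\subseteq S$ then becomes multiplication by $f$. Now apply Corollary \ref{cr:prop} and the last assertion of Theorem \ref{th:tame}.
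\end{proof}

\begin{Rm}
(i) For finite $G$ all $V_n(G)$ with $n\ge1$ vanish. So the rational descent of \cite{IV} extends to every degree.

(ii) For an open pro-$p$ subgroup $G$ of $GL_d(\Zp)$, the dimension of $V_n(G)$ is the coefficient of $t^n$ in $(1+t^3)(1+t^5)\cdots(1+t^{2d-1})$.

(iii) For $G=GL_2(\Zp)$ the algebra $\g^s$ is abelian unless $s$ is one of the $p-1$ central $p$-regular elements. Hence $V_3(G)=\Qp^{p-1}$, and $V_n(G)=0$ for all other $n\ge1$.

(iv) Let $p\ge5$, and let $G$ be a torsion-free open pro-$p$ subgroup of $SL_2(\Zp)$. Then $H_3(G)=\Zp$, and its quotient $\cH_3(G)$ has rank one. So the kernel of $K_2(\Zp[[G]])\to K_2(W[[G]])$ is isomorphic to $\Zp$.
\end{Rm}

\begin{Rm}
Some bound on $n$ is necessary in (3), even for $G=1$. For odd $p$ one has $K_{2p-2}(\Zp)^{(p)}=H^2(\Qp,\Zp(p))=\mathbb Z/p$ and $K_{2p-2}(W)^{(p)}=0$ by \cite{HM2}. Thus $B_{2p-1}(\Zp)\ne0$. We have no formula for the torsion of $B_n(\Zp[[G]])$ when $n>2p-4$.
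\end{Rm}

\section{The case of residue class fields.}

The phenomenon of the last remark does not occur over $\Fp$. In this section $G$ is a pro-$p$ group as well as a $p$-adic Lie group, and there is no restriction on $p$ or $n$.

\begin{Th}\label{th:modp}
For every $n\ge1$ there is a natural surjection $\cH_n(G)\to B_n(\Fp[[G]])$, and hence an exact sequence
\[
\cH_{n+1}(G)\to K_n(\Fp[[G]])\to K_n(\overline{\mathbb F}_p[[G]])^{\varphi=1}\to0 .
\]
If $G$ is torsion-free and $n>\dim G$, then the sequence
\[
0\to K_n(\Fp[[G]])\to K_n(\overline{\mathbb F}_p[[G]])\xrightarrow{1-\varphi}K_n(\overline{\mathbb F}_p[[G]])\to0
\]
is exact.
\end{Th}

\begin{proof}
A torsion-free $G$ has cohomological dimension $\dim G$. So by Theorem \ref{th:main} it suffices to construct the surjection. By compactness we may assume that $G=P$ is finite.

Put $E=THH(\Fp)$, so that $THH(\Fp[P])=E\wedge LP_+$. The cyclotomic Frobenius of the second factor is induced by the $p$-fold iteration of loops \cite[\S IV.3]{NS}. Let $L_j\subseteq LP$ be the union of the components belonging to elements of order $p^j$. The constant loops give an equivalence $BP\simeq L_0$. As in \cite[\S1.4]{HN} we consider the cofibre sequence of cyclotomic spectra
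\begin{equation}\label{eq:ass}
E\wedge BP_+\to E\wedge LP_+\to Y=\bigvee_{j\ge1}Y_j,\qquad Y_j=E\wedge(L_j)_+ .
\end{equation}
The Frobenius of $Y$ maps $Y_j$ to $Y_{j-1}^{tC_p}$, where $Y_0=0$.

We claim that $1-F$ is surjective on $TR_n(Y)$. By \cite[Thm.\ II.4.10]{NS}, $TR^s(Y)$ is the limit of the zigzag made up of the maps
\[
Y^{hC_{p^i}}\longrightarrow(Y^{tC_p})^{hC_{p^i}}\longleftarrow Y^{hC_{p^{i+1}}},\qquad0\le i\le s-2 .
\]
The left arrow comes from the Frobenius, and the right arrow is the canonical one. The map $R$ shortens the zigzag, and $F$ is induced by the forgetful maps $Y^{hC_{p^{i+1}}}\to Y^{hC_{p^i}}$. Give $Y_j^{hC_{p^i}}$ the weight $i+j$ and $(Y_j^{tC_p})^{hC_{p^i}}$ the weight $i+j+1$. Then the zigzag and $R$ preserve weights, while $F$ lowers them by one. The part of weight $w$ does not depend on $s$ once $s\ge w$. Hence $TR_n(Y)=\prod_{w\ge1}U_w$ with $F(U_{w+1})\subseteq U_w$ and $F(U_1)=0$, and the groups $U_w$ are finite by \eqref{eq:cof}. The cokernel of $1-F$ is therefore $\varprojlim^1U_w=0$, which proves the claim.

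Next, $TR(\Fp)$ is the Eilenberg--Mac\,Lane spectrum of $\Zp$, and $F$ acts on it as the identity \cite[\S5]{HM}. So \eqref{eq:ass} gives an $F$-equivariant exact sequence
\[
H_n(P)\to TR_n(\Fp[P])\to TR_n(Y)\to H_{n-1}(P),
\]
with $F$ acting trivially on the outer terms. By the claim, the last map is zero. Taking coinvariants and using the claim once more, we see that $H_n(P)\to B_n(\Fp[P])$ is surjective.

Finally, there is a map of cyclotomic ring spectra $\mathbb Z\to E$, where $\mathbb Z$ has the trivial cyclotomic structure \cite[\S IV.4]{NS}. The splitting used in Proposition \ref{prop:TR} gives $TR_n(\mathbb Z\wedge LP_+)=\cM_n$. Thus our surjection factors through the cokernel of $1-F$ on $\cM_n$. By the proof of Theorem \ref{th:log}, that cokernel is $\cH_n(P)$.
\end{proof}

\end{document}
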